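\documentclass{amsart}
\usepackage{amsmath,amssymb}
\newtheorem*{comparison}{Comparison Theorem}
\newtheorem*{main}{Main Theorem}
\newtheorem*{prop}{Proposition}
\newtheorem*{lemma}{Lemma}
\newenvironment{fact}[1]{\par\medskip\noindent\textbf{(#1)}\ \itshape}{\par\medskip}
\newcommand{\W}{\mathcal W}
\newcommand{\bJ}{\mathbf J}
\newcommand{\bmu}{\boldsymbol\mu}
\newcommand{\vk}{\varkappa}
\newcommand{\GL}{\mathrm{GL}}
\newcommand{\N}{\mathrm N}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\Ind}{Ind}
\DeclareMathOperator{\cInd}{c-Ind}
\DeclareMathOperator{\Gal}{Gal}
\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\cl}{cl}

\title[A short proof of the Comparison Theorem]{A short proof of the Bushnell--Henniart Comparison Theorem}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Let $F$ be a non-Archimedean local field. Bushnell and Henniart proved that the Langlands correspondence for $\GL_n(F)$ differs from an explicit ``na\"\i ve'' correspondence by an internal twist, which depends only on the restriction of the parameter to wild inertia. We give a short proof, with no condition on $F$, on $n$ or on the ramification. We integrate the character identity of automorphic induction against a simple character. The integral is the character of the type, and the unwanted terms integrate to zero. No sign or normalizing constant has to be computed.
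\end{abstract}

\maketitle

Throughout, $F$ is a non-Archimedean local field with residual characteristic $p$. Our subject is the main theorem of the memoir \cite{BH} of Bushnell and Henniart.

\subsection*{1}
Fix an irreducible smooth representation $\alpha$ of the wild inertia subgroup $\mathcal P_F$ of the Weil group $\W_F$. Its dimension is a power $p^r$, and its stabilizer in $\W_F$ is $\W_E$ for a finite tame extension $E/F$. For $m\ge1$, let $\mathcal G_m(\alpha)$ be the set of classes of irreducible smooth representations of $\W_F$ in which $\alpha$ has multiplicity $m$. They have dimension $n=mp^r[E{:}F]$. The Langlands correspondence $\sigma\mapsto{}^L\sigma$ sends them to cuspidal representations of $G=\GL_n(F)$.

In \cite{BH}, the theory of types is used to define a second such map, the \emph{na\"\i ve correspondence} $\sigma\mapsto{}^N\sigma$. It is also used to define an action $\odot$ of the group $X_1(E)$ of tame characters of $E^\times$ on the image. (The action is written $\odot_{\Phi_E(\alpha)}$ there. Both definitions are recalled in 5.2.) The main theorem \cite[7.3]{BH} is the following.

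\begin{comparison}
There is a character $\mu\in X_1(E)$ such that ${}^L\sigma=\mu\odot{}^N\sigma$ for every $\sigma\in\mathcal G_m(\alpha)$. It is unique up to unramified characters of order dividing $m$.
\end{comparison}

\subsection*{2}
Let $T/E$ be unramified of degree $m$, with Galois group $\Delta$. Call a character \emph{regular} if its stabilizer in $\Delta$ is trivial. Both sides are parametrized by the $\Delta$-orbits of regular characters $\xi\in X_1(T)$:
\[
\sigma_\xi=\Ind_{T/F}(\xi\otimes\rho_T),\qquad
\pi(\xi)=\cInd_{\bJ}^G(\kappa\otimes\lambda_\xi).
\]
Here $\rho_T$ extends $\alpha$, the group $\bJ$ is the normalizer of a simple character $\theta$, the representation $\kappa$ extends a $\beta$-extension, and $\lambda_\xi$ comes from a cuspidal representation of a finite general linear group. Details are in \S1. We prove:

\begin{main}
For any choice of $\kappa$, there is a unique $\Delta$-fixed character $\mu\in X_1(T)$ such that ${}^L\sigma_\xi=\pi(\mu\xi)$ for all regular $\xi\in X_1(T)$.
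\end{main}

The na\"\i ve correspondence is $\sigma_\xi\mapsto\pi(\xi)$ for one particular $\kappa$, so this contains the Comparison Theorem. The Homogeneity and Types Theorems of \cite{BH} also follow (5.2, 5.3).

\subsection*{3}
Write ${}^L\sigma_\xi=\pi(\chi_\xi)$. We have to show that $\chi_\xi/\xi$ does not depend on $\xi$, first on roots of unity (\S3) and then at one prime element (\S4). Both steps use the same formula. The type $\kappa\otimes\lambda_\chi$ is the whole $\theta$-isotypic subspace of $\pi(\chi)$. Its character is therefore an integral of the twisted character of $\pi(\chi)$ against $\theta^{-1}$, and the integral can be taken inside the centralizer of a tame subfield (2.3). We substitute the automorphic induction identity into the integral. Every term belonging to another simple character then contributes zero.

At roots of unity, we find that the orbit sums of $\chi_\xi$ and $\xi$ differ by a function independent of $\xi$. An elementary lemma (3.2) shows that any such function is a character. At the prime element only one term survives, and its dependence on $\xi$ can be read off.

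\subsection*{4}
The proof in \cite[\S\S8--12]{BH}, which extends that of \cite{ET3}, evaluates both sides of the automorphic induction identity pointwise. For this it needs the Glauberman correspondence, an identity between symplectic signs, and several lemmas on linear independence of characters. It also quotes from \cite{ET3} the Uniform Induction Theorem and a theorem on character sums over finite fields. None of these is used below. In exchange, we use the Henniart--Herb identity at non-elliptic as well as elliptic elements, the local integrability of characters, and Zsigmondy's theorem.

Several ideas are taken from \cite{BH}, though we prove what we need. They are the preliminary argument in 1.3 (from \cite[6.2, 6.3]{BH}), the induction along cyclic extensions and its first step \cite[8.3, 8.4]{BH}, the reduction of a Mackey sum to a normalizer \cite[8.1]{BH}, and the use of a second automorphic induction over the field generated by a prime element \cite[\S10]{BH}. Testing character identities near roots of unity goes back to Henniart \cite{He}. The lemma in 2.3 is a form of the familiar descent by topological Jordan decomposition; compare \cite{Ka}. The memoir itself is quoted only for the definitions needed to state its theorems.

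I know of no other proof of the general theorem. Dotto \cite{Do} starts from the Types Theorem and extends it to non-cuspidal representations by congruences. Cotner and Feng \cite{CF} obtain related comparisons for general groups, for representations given by Yu's construction.

\subsection*{Note on characteristic}
Our arguments do not depend on the characteristic of $F$. As in \cite{BH}, the results quoted from \cite{TL1,TL4} are used in all characteristics; the base change and automorphic induction they require are supplied by \cite{HL}.

\subsection*{Notation and conventions}
For a local field $K$, we write $\mathfrak o_K$, $k_K$, $v_K$, $U^1_K$ for the integers, residue field, valuation and $1$-units, and $\bmu_K$ for the roots of unity of order prime to $p$. The group $X_1(K)$ consists of the characters of $K^\times/U^1_K$, also viewed as characters of $\W_K$. We use freely that the Langlands correspondence respects twisting, central characters and field automorphisms.

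For a subfield $K/F$ of $\mathrm M_n(F)$, let $G_K$ and $N_K$ be the centralizer and normalizer of $K^\times$ in $G$, and let $\det_K:G_K\to K^\times$ be the determinant. For a subgroup $H$ of $G$, put $H_K=H\cap G_K$. We have $N_K/G_K=\Aut(K|F)$, and we write $y^\gamma=x^{-1}yx$ when $x\in N_K$ represents $\gamma$. An element of $G$ is \emph{regular} if its eigenvalues are distinct. Compact groups and their cosets have total measure $1$.

We fix a prime element $\varpi_F$ of $F$. An element $g$ of a compact subgroup of $G$ or of $G/\langle\varpi_F\rangle$ is uniquely a commuting product of an element of finite order prime to $p$ and a pro-$p$ element. The first factor is the \emph{$p'$-part} of $g$. It lies in the closed subgroup generated by $g$.

\section{Parameters and types}

We state the results we quote on simple characters, and set up the two parametrizations.

\subsection{}
The inertia group of $E$ has pro-order prime to $p$ modulo $\mathcal P_F$. So exactly one extension of $\alpha$ to that group has determinant of $p$-power order. This extension is stable under $\W_E$, and so extends to a representation $\rho$ of $\W_E$. We fix $\rho$ and put $\rho_T=\rho|_{\W_T}$.

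By Clifford theory, $\tau\mapsto\Ind_{E/F}(\tau\otimes\rho)$ is a bijection from the irreducible tame representations of $\W_E$ of dimension $m$ to $\mathcal G_m(\alpha)$. These $\tau$ are the representations induced by regular characters in $X_1(T)$. Thus $\xi\mapsto\sigma_\xi$ is a bijection from regular $\Delta$-orbits to $\mathcal G_m(\alpha)$. We put $\pi_\xi={}^L\sigma_\xi$.

\subsection{}
A simple character $\theta$ in $\GL_n(F)$ is attached to a hereditary order $\mathfrak a$ and an element $\beta$ generating a field $P=F[\beta]$ \cite{BK}. We allow $\beta=0$, in which case $\theta$ is trivial. It is \emph{m-simple} if the centralizer of $P$ in $\mathfrak a$ is a maximal $\mathfrak o_P$-order. We write $\cl(\theta)$ for its endo-class \cite{TL1}, and $\mathcal E(F)$ for the set of endo-classes. The degree and ramification index of $P/F$ depend only on $\cl(\theta)$.

\begin{fact}{1.2.1}
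An irreducible cuspidal representation $\pi$ of $\GL_n(F)$ contains an m-simple character, unique up to conjugacy; let $\vartheta(\pi)$ be its endo-class. Endo-equivalent m-simple characters in one group are conjugate. Every endo-class of degree dividing $n$ is of the form $\vartheta(\pi)$. The number of unramified characters fixing $\pi$ is $n/e(P|F)$.
\end{fact}

See \cite[3.5.11, 6.2, 8.4]{BK} and \cite[\S8]{TL1}. The next statement is from \cite[7.1, 7.7, 7.10, 9.13]{TL1}.

\begin{fact}{1.2.2}
For finite tame extensions $K/F$ there are maps $\mathfrak i_{K/F}:\mathcal E(K)\to\mathcal E(F)$, transitive in towers, with the following property. Suppose that $K\subset\mathrm M_n(F)$ commutes with $\beta$ and that $K[\beta]$ is a field normalizing $\mathfrak a$. Then the restriction $\theta_K$ of $\theta$ to $G_K$ is a simple character attached to $\beta$, its associated groups are those of $\theta$ intersected with $G_K$, and $\mathfrak i_{K/F}\cl(\theta_K)=\cl(\theta)$. Every simple character in $G_K$ arises in this way from some $(\mathfrak a,\beta,\theta)$.
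\end{fact}

The last is \cite[8.2 Theorem, 7.1 Corollary]{TL4}.

\begin{fact}{1.2.3}
There is a bijection $\Phi_F$ from the $\W_F$-orbits of irreducible smooth representations of $\mathcal P_F$ to $\mathcal E(F)$, such that $\vartheta({}^L\sigma)=\Phi_F(\alpha')$ whenever the irreducible representation $\sigma$ contains $\alpha'$. If $K/F$ is tame and cyclic of prime degree, and $\tau$ is irreducible cuspidal over $K$, the cuspidal factors of the automorphic induction of $\tau$ have endo-class $\mathfrak i_{K/F}\vartheta(\tau)$.
\end{fact}

\subsection{}
We choose a simple character that serves for all base fields between $F$ and $T$.

\begin{prop}
There are an m-simple character $\theta$ in $G$ and an $F$-embedding of $T$ in $\mathrm M_n(F)$ such that:
\begin{enumerate}
\item $P$ is a totally ramified extension of $E$ of degree $p^r$, and $Q=T[\beta]$ is a field normalizing $\mathfrak a$;
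\item $\cl(\theta_K)=\Phi_K(\alpha)$ for every field $K$ with $F\subset K\subset T$.
\end{enumerate}
\end{prop}

\begin{proof}
First, $\mathfrak i_{K/F}\Phi_K=\Phi_F$ for every finite tame extension $K/F$. For cyclic extensions of prime degree this is (1.2.3), since automorphic induction corresponds to induction (see (2.2.1)). Transitivity gives it for tame Galois extensions, which are soluble. The general case follows by applying this to $M/K$ and $M/F$, where $M$ is the Galois closure of $K/F$.

By Schur's lemma, no non-trivial unramified character fixes $\rho$. By (1.2.1), the class $\Phi_E(\alpha)=\vartheta({}^L\rho)$ therefore has ramification index $p^r$, and so degree $p^r$. Realize it by an m-simple character in $G_E\cong\GL_{mp^r}(E)$, and write that character as $\theta_E$ using (1.2.2). Then $\cl(\theta)=\Phi_F(\alpha)$. Some cuspidal representation of $\GL_{[P:F]}(F)$ has this endo-class. Its parameter contains $\alpha$, so
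\[
[P{:}F]\ge p^r[E{:}F]=[E[\beta]{:}F].
\]
Hence $P=E[\beta]$, and $\theta$ is m-simple.

Choose $Q/P$ unramified of degree $m$ and normalizing $\mathfrak a$. Identify its maximal tame subfield with $T$, over $E$. Write $\cl(\theta_T)=\Phi_T(\alpha')$. Applying $\mathfrak i_{T/E}$ shows that $\alpha'$ is $\W_E$-conjugate to $\alpha$, hence equal to it. Applying $\mathfrak i_{T/K}$ gives (2).
\end{proof}

We fix any $\theta$ and embedding with these properties. Each $\theta_K$ is m-simple and has the same properties over $K$, with $E$ replaced by $KE$ and with $T$ and $Q$ unchanged. So everything we prove over $F$ applies over $K$. By (1.2.1) and (1.2.3):

\begin{fact}{1.3.1}
An irreducible cuspidal representation of $G_K$ contains $\theta_K$ if and only if its parameter contains $\alpha$.
\end{fact}

Since $Q/T$ is totally ramified of degree $p^r$, we have $\N_{Q/T}(z)\equiv z^{p^r}\pmod{U^1_Q}$, and the norm is an isomorphism $Q^\times/U^1_Q\to T^\times/U^1_T$.

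\subsection{}
We recall the groups attached to $\theta$ \cite[Chapters 3 and 5]{BK}. The character is defined on an open subgroup $H^1$ of $G$. Its normalizer $\bJ$ has compact normal subgroups $H^1\subset J^1\subset J$, where $J^1$ is pro-$p$ and
\[
\bJ=P^\times J,\qquad J=\GL_m(\mathfrak o_P)J^1,\qquad J/J^1=\GL_m(k_P).
\]
Only one irreducible representation $\eta$ of $J^1$ contains $\theta$. It has distinguished extensions to $J$, the \emph{$\beta$-extensions}. They are stable under $\bJ$, and form one orbit under twisting by the characters of $k_P^\times$, composed with the determinant. As $\bJ/J$ is cyclic, they extend to $\bJ$. Let $\kappa$ be any extension to $\bJ$ of any $\beta$-extension.

For regular $\chi\in X_1(T)$, define a representation $\lambda_\chi$ of $\bJ/J^1$ as follows. The group $P^\times$ acts by $\chi\circ\N_{Q/T}$, and $\GL_m(k_P)$ acts by the cuspidal representation with parameter $\chi\circ\N_{Q/T}|_{\bmu_Q}$. Put
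\[
S_\chi(\zeta)=\sum_{\delta\in\Delta}\chi(\zeta^\delta),\qquad \zeta\in\bmu_T=\bmu_Q.
\]
By the Schur--Zassenhaus theorem, $p'$-elements of $J$ are conjugate if they are conjugate modulo $J^1$. Green's character formula \cite{Gr} therefore reads:

\begin{fact}{1.4.1}
Let $j\in J$. Then $\tr\lambda_\chi(j)=0$ unless the $p'$-part of $j$ is $J$-conjugate to some $\zeta\in\bmu_T$. In that case $\tr\lambda_\chi(j)=a(j)S_\chi(\zeta^{p^r})$, with $a(j)$ independent of $\chi$. If $\zeta$ generates $T/E$, then $a(\zeta)=(-1)^{m-1}$.
\end{fact}

We use the classification of \cite[6.1, 6.2, 8.3, 8.4]{BK} in the following form. For its last sentence see \cite[\S3, Proposition 2]{Int}.

\begin{fact}{1.4.2}
The map $\chi\mapsto\pi(\chi)=\cInd_\bJ^G(\kappa\otimes\lambda_\chi)$ is a bijection from regular $\Delta$-orbits to the classes of irreducible cuspidal representations of $G$ containing $\theta$. An irreducible representation of $\bJ$ which contains $\theta$ and occurs in an irreducible cuspidal representation of $G$ is one of the $\kappa\otimes\lambda_\chi$.
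\end{fact}

For $\pi=\pi(\chi)$, write $\Lambda_\pi=\kappa\otimes\lambda_\chi$. By (1.4.2) and Frobenius reciprocity, the $\theta$-isotypic subspace of $\pi$ is
\begin{equation}
\pi^\theta\cong\Lambda_\pi. \tag{1.4.3}
\end{equation}
By (1.3.1), we may write $\pi_\xi=\pi(\chi_\xi)$, and $\xi\mapsto\chi_\xi$ permutes the regular $\Delta$-orbits.

\section{Averaging twisted characters}

In this section $K/F$ is a cyclic subextension of $T/F$, of degree $d\ge1$, and $\vk$ is a character of $F^\times$ with kernel $\N_{K/F}(K^\times)$. The character $\vk\circ\det$ is trivial on $\bJ$, because $\det\bJ\subset\N_{Q/F}(Q^\times)U^1_F$.

\subsection{}
Let $\pi$ be an irreducible representation of $G$, and let $A\ne0$ be an operator with $\pi(x)A=\vk(\det x)A\pi(x)$ for $x\in G$. The distribution $f\mapsto\tr(\pi(f)A)$ is a linear combination of irreducible characters of the open normal subgroup $\ker(\vk\circ\det)$. By \cite{Le}, it is given by a locally integrable function $\tr^\vk\pi$, locally constant on the regular set. The ordinary character is the case $\vk=1$, $A=1$. From the definition,
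\begin{equation}
\int_{H^1}\tr^\vk\pi(gh)\,\theta(h)^{-1}\,dh=\tr\bigl(\pi(g)A\mid\pi^\theta\bigr),\qquad g\in\bJ. \tag{2.1.1}
\end{equation}
Also $\tr^\vk\pi(x^{-1}yx)=\vk(\det x)\tr^\vk\pi(y)$. Taking $x\in F[y]^\times$ and using class field theory, we get:

\begin{fact}{2.1.2}
For regular $y$, we have $\tr^\vk\pi(y)=0$ unless $\vk\circ\det$ is trivial on $F[y]^\times$. That condition holds if and only if $y$ has a conjugate in $G_K$.
\end{fact}

If $\pi$ is cuspidal and contains $\theta$, its space is $\bigoplus_{x\in G/\bJ}\pi(x)\pi^\theta$. We then always let $A$ act on the summand indexed by $x$ as the scalar $\vk(\det x)^{-1}$. Summing over the diagonal blocks of $\pi(f)A$ gives
\begin{equation}
\tr(\pi(f)A)=\sum_{x\in G/\bJ}\vk(\det x)^{-1}\int_\bJ f(xjx^{-1})\tr\Lambda_\pi(j)\,dj. \tag{2.1.3}
\end{equation}
So, on an open set $V$ stable under conjugation, $\tr^\vk\pi$ depends only on the restriction of $\tr\Lambda_\pi$ to $V\cap\bJ$, and vanishes if that restriction does. At an elliptic regular element $y$ one has the finite Mackey sum \cite[Appendix]{TL1}
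\begin{equation}
\tr\pi(y)=\sum_{x\in G/\bJ}\tr\Lambda_\pi(x^{-1}yx), \tag{2.1.4}
\end{equation}
where $\tr\Lambda_\pi$ is extended by zero.

\subsection{}
We recall automorphic induction. Let $y\in G_K$ be regular in $G$. Let $f_0,\dots,f_{d-1}$ be the transforms of its characteristic polynomial over $K$ by the powers of a fixed generator of $\Gal(K/F)$. Let $R_{K/F}(y)$ be the product of all differences $u-u'$, where $u$ is a root of $f_i$, $u'$ is a root of $f_j$, and $i<j$. The transfer factor is
\[
D_{K/F}(y)=\vk\bigl(e_0R_{K/F}(y)\bigr)\,|R_{K/F}(y)|_F^{-1}\,|{\det y}|_F^{(n-n/d)/2},
\]
where $e_0\in K^\times$ is a constant such that $e_0R_{K/F}$ takes values in $F^\times$.

\begin{fact}{2.2.1}
Let $\sigma$ be a representation of $\W_K$ such that $\Ind_{K/F}\sigma$ is irreducible of dimension $n$. Put $\tau={}^L\sigma$ and $\pi={}^L(\Ind_{K/F}\sigma)$. Then $\pi$ is the automorphic induction of $\tau$: there is a constant $c\ne0$ such that
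\[
\tr^\vk\pi(y)=c\sum_x\vk(\det x)^{-1}D_{K/F}(x^{-1}yx)\tr\tau(x^{-1}yx)
\]
for all $y\in G_K$ regular in $G$. Here $x^{-1}yx$ runs over representatives of the $G_K$-conjugacy classes in $G_K$ that lie in the $G$-conjugacy class of $y$.
\end{fact}

The identity is from \cite{HH,HL}; it is also set out in \cite[1.5]{Fa}. That automorphic induction corresponds to induction of parameters is \cite[3.1]{BHK} and \cite{HL}. For $x\in N_K$ one has $D_{K/F}(x^{-1}yx)=\vk(\det x)D_{K/F}(y)$. So, when only elements $x\in N_K$ contribute,
\begin{equation}
\tr^\vk\pi(y)=c\,D_{K/F}(y)\sum_{\gamma\in\Gal(K/F)}\tr\tau(y^\gamma). \tag{2.2.2}
\end{equation}
This is always the case for elliptic $y$.

We apply this to $\pi_\xi$ and $\tau_\xi={}^L\bigl(\Ind_{T/K}(\xi\otimes\rho_T)\bigr)$, for regular $\xi$. By (1.3.1), $\tau_\xi$ contains $\theta_K$.

\begin{lemma}
The constant $c$ for the pair $(\tau_\xi,\pi_\xi)$ does not depend on $\xi$.
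\end{lemma}

\begin{proof}
The pro-$p$ elements form an open set stable under conjugation. By (1.4.1) and (2.1.3), over $F$ and over $K$, neither $\tr^\vk\pi_\xi$ nor $\tr\tau_\xi$ depends on $\xi$ on this set. By (2.1.1) with $g=1$, the function $\tr^\vk\pi_\xi$ is non-zero at some regular pro-$p$ element $y$. By (2.1.2) we may take $y\in G_K$. Now evaluate (2.2.1) at $y$.
\end{proof}

\subsection{}
Let $C$ be the group of elements of $T^\times$ whose order modulo $\langle\varpi_F\rangle$ is finite and prime to $p$. As $T/F$ is tame, $T^\times=C\times U^1_T$ and $T=F[C]$, and $C$ contains a prime element of $E$. For $z\in Q^\times$, define $t_z\in C$ by
\[
t_z\equiv\N_{Q/T}(z)\equiv z^{p^r}\pmod{U^1_Q}.
\]

\begin{lemma}
Let $z\in Q^\times$, $L=F[t_z]$ and $g\in zJ^1_L$. Let $B$ be a closed subgroup of $J^1$ normalized by $g$. The map
\[
B\times B_L\longrightarrow gB,\qquad (x,h)\longmapsto xghx^{-1},
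\]
is surjective and preserves measure.
\end{lemma}

\begin{proof}
We work in the profinite group $\bJ/\langle\varpi_F\rangle$. Let $s$ be the $p'$-part of $z$. Then $t_z=s^{p^r}$, so $s$ and $t_z$ generate the same group, and the centralizer of $s$ in $J^1$ is $J^1_L$. It follows that an element of $gB$ has $p'$-part $s$ if and only if it lies in $gB_L$. The $p'$-part of any element of $gB$ lies in $sB$, so it is $B$-conjugate to $s$ by Schur--Zassenhaus. Thus $gB$ is the disjoint union of the sets $x(gB_L)x^{-1}$, for $x\in B/B_L$.

The same holds modulo any open normal subgroup of $B$ stable under $g$, because the centralizer of the $p'$-element $s$ in the quotient of $B$ is the image of $B_L$. At each such finite level the fibres of the map have equal size. This proves the assertion on measures.
\end{proof}

\begin{prop}
Let $z$, $L$, $g$ be as in the lemma. If $\pi$ is irreducible, cuspidal and contains $\theta$, then
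\begin{equation}
\tr\Lambda_\pi(g)=\int_{H^1_L}\tr^\vk\pi(gh)\,\theta(h)^{-1}\,dh. \tag{2.3.1}
\end{equation}
\end{prop}

\begin{proof}
The function $y\mapsto\tr^\vk\pi(y)\,\theta(g^{-1}y)^{-1}$ on $gH^1$ is integrable and invariant under conjugation by $H^1$. Its integral is $\tr\Lambda_\pi(g)$, by (2.1.1) and (1.4.3). Apply the lemma with $B=H^1$. The lemma also shows that $gh$ is regular for almost all $h\in H^1_L$.
\end{proof}

\section{Roots of unity}

We compare $\chi_\xi$ with $\xi$ on $\bmu_T$. Each root of unity is treated by automorphic induction from the field it generates, over which it is central.

\subsection{}
For an unramified subextension $K/F$ of $T/F$, put $\omega_K=\det\Ind_{T/K}\rho_T$, viewed as a character of $K^\times$. The central character of $\tau_\xi$ is $\omega_K\,\xi^{p^r}|_{K^\times}$.

\begin{prop}
There is a constant $c_K\ne0$ such that
\begin{equation}
\tr\Lambda_{\pi_\xi}(\zeta)=c_K\,\omega_K(\zeta)\,S_\xi(\zeta^{p^r}) \tag{3.1.1}
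\end{equation}
for all regular $\xi$ and all $\zeta\in\bmu_T$ with $F[\zeta]=K$.
\end{prop}

\begin{proof}
Let $y\in\zeta H^1_K$ be regular. We first show that (2.2.2) holds at $y$. Suppose that $y'=x^{-1}yx$ lies in $G_K$ and $\tr\tau_\xi(y')\ne0$. The $p'$-part of $y'$ is $\zeta'=x^{-1}\zeta x$. Consider the compact elements of $G_K$ whose $p'$-part is $G_K$-conjugate to $\zeta'$. They form an open set, defined by the reduction of the characteristic polynomial. By (2.1.3) and (1.4.1) over $K$, the element $\zeta'$ is $G_K$-conjugate to an element of $\bmu_T$. So $K[\zeta']$ is a field. The minimal polynomial of $\zeta'$ over $F$ splits in $K$, so $\zeta'\in K$. Thus $x\in N_K$, as required.

The conjugates of $\zeta$ are distinct in $k_K$, so $R_{K/F}(y)$ is a unit, as is $\det y$. Since $\vk$ is unramified, $D_{K/F}(y)$ depends only on $K$. We have $F[t_\zeta]=K$. By (2.3.1) and 2.2 Lemma, there is therefore a constant $c'\ne0$, depending only on $K$, with
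\[
\tr\Lambda_{\pi_\xi}(\zeta)=c'\sum_{\gamma\in\Gal(K/F)}\int_{H^1_K}\tr\tau_\xi\bigl((\zeta h)^\gamma\bigr)\,\theta(h)^{-1}\,dh .
\]
By (2.1.1), the term indexed by $\gamma$ is the trace of $\zeta$ on the $\theta_K$-isotypic subspace of the representation $y\mapsto\tau_\xi(y^\gamma)$. The parameter of this representation contains $\alpha$ only if $\gamma$ extends to an element of $\W_E$, that is, only if $\gamma=\delta|_K$ for some $\delta\in\Delta$. By (1.3.1), all other terms vanish.

If $\gamma=\delta|_K$, the representation is $\tau_{\xi'}$, where $\xi'(t)=\xi(t^\delta)$. The dimension of its $\theta_K$-isotypic subspace is non-zero and independent of $\xi'$, by (1.4.3). The central element $\zeta$ acts there as $\omega_K(\zeta)\xi(\zeta^\delta)^{p^r}$. The fibres of $\delta\mapsto\delta|_K$ have equal size, so summing gives (3.1.1).
\end{proof}

\subsection{}
The next lemma is what allows us to leave the constants $c_K$ and the character of $\kappa$ uncomputed. Put $q=|k_E|$. The group $\bmu_T$ is cyclic of order $q^m-1$, and $\Delta$ is generated by $\zeta\mapsto\zeta^q$. Let $\mathcal S$ be the finite set of functions $S_\chi$, where $\chi$ runs over the regular characters of $\bmu_T$. These characters are exactly the restrictions of the regular elements of $X_1(T)$.

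\begin{lemma}
\textup{(1)} The functions in $\mathcal S$ have no common zero.

\textup{(2)} If multiplication by a function $b:\bmu_T\to\mathbb C$ permutes $\mathcal S$, then $b$ is a $\Delta$-fixed character.
\end{lemma}

\begin{proof}
If $m=1$, then $\mathcal S$ is the character group and both parts are clear. Let $m\ge2$.

(1) Let $\chi$ be faithful. For a proper divisor $i$ of $m$, we have $(q^m-1)/(q^i-1)>2^{m-i}\ge m$. Hence $\chi,\chi^2,\dots,\chi^m$ are regular. The values $S_{\chi^k}(\zeta)$, $1\le k\le m$, are the first $m$ power sums of $m$ non-zero numbers. By Newton's identities they are not all zero.

(2) By (1), the function $b$ is $\Delta$-invariant. Its values are roots of unity, since some power of the permutation is trivial. So multiplication by $b$ is a unitary operator on the $\Delta$-invariant functions, and preserves the orthogonal complement of $\mathcal S$. That complement contains the constant $1$, hence $b$. Therefore
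\[
b=\sum_{\psi\in\Sigma}b_\psi\psi,\qquad b_\psi\ne0,\qquad \sum_{\psi\in\Sigma}|b_\psi|^2=1,
\]
for a set $\Sigma$ of non-regular characters. It is enough to find $\psi\in\Sigma$ and a regular $\chi$ such that
\begin{equation}
\psi\chi^{1-q^i}\notin\Sigma,\qquad 0<i<m. \tag{3.2.1}
\end{equation}
Indeed, the coefficient of $\psi\chi$ in $bS_\chi$ is then $b_\psi$. All coefficients of an element of $\mathcal S$ are $0$ or $1$. So $b_\psi=1$, whence $b=\psi$.

Suppose $m\ge3$ and $(q,m)\ne(2,6)$. By Zsigmondy's theorem \cite{Zs}, some prime $\ell$ divides $q^m-1$ and divides no $q^i-1$ with $0<i<m$. Every character of order divisible by $\ell$ is regular. So (3.2.1) holds for any $\psi\in\Sigma$ and any $\chi$ of order $\ell$.

If $m=2$, then $\Sigma$ lies in the subgroup of order $q-1$. Take $\chi$ faithful, so that $\chi^{1-q}$ has order $q+1$.

If $(q,m)=(2,6)$, the elements of $\Sigma$ have order $1$, $3$ or $7$. If some $\psi\in\Sigma$ has order $7$, take $\chi$ of order $9$; then $\psi\chi^{1-2^i}$ has order $21$ or $63$. Otherwise $\Sigma$ lies in the subgroup of order $3$. Take $\chi$ faithful; then $\chi^{1-2^i}$ has order $9$, $21$ or $63$.
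\end{proof}

\subsection{}
We combine the last two results.

\begin{prop}
The characters $\chi_\xi$ can be chosen in their $\Delta$-orbits so that the restriction of $\chi_\xi/\xi$ to $\bmu_T$ is $\Delta$-fixed and independent of $\xi$.
\end{prop}

\begin{proof}
By (1.4.1), the left side of (3.1.1) is $a(\zeta)\tr\kappa(\zeta)\,S_{\chi_\xi}(\zeta^{p^r})$. Every $\zeta\in\bmu_T$ generates an unramified extension of $F$, and $\zeta\mapsto\zeta^{p^r}$ is bijective. So there is a function $b$ on $\bmu_T$ with $S_\xi=bS_{\chi_\xi}$ for all regular $\xi$. Since $\xi\mapsto\chi_\xi$ permutes the regular orbits, $b\mathcal S=\mathcal S$. By 3.2 Lemma, $b$ is a $\Delta$-fixed character. Hence $\xi$ and $b\chi_\xi$ are $\Delta$-conjugate on $\bmu_T$.
\end{proof}

\section{A prime element}

Let $\varpi\in C$ be a prime element of $E$, and put $L=F[\varpi]$. The extension $T/L$ is unramified. In this section we suppose given a cyclic subextension $K/F$ of $T/F$ such that:
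\begin{itemize}
\item[(a)] either $K/F$ is the maximal unramified subextension of $T/F$, or $T/F$ is totally ramified;
\item[(b)] the Main Theorem holds for $\theta_K$, over the base field $K$.
\end{itemize}
We show that $\chi_\xi(\varpi)/\xi(\varpi)$ does not depend on $\xi$.

In both cases of (a), $T/K$ is totally ramified. So $T=KL=KE$ and $\bJ_K=Q^\times J^1_K$. We take $\vk$ as in \S2, and use $\vk_L=\vk\circ\N_{L/F}$ for the cyclic extension $T/L$.

\subsection{}
Let $Y$ be the set of $y\in G_L$, regular in $G$, such that $\varpi^{-1}y^{p^r}$ is pro-$p$. It is stable under conjugation by $G_L$, and $|{\det y}|_F$ is constant on it.

Let $y\in Y\cap G_T$. As an element of $G_T\cong\GL_{p^r}(T)$, it has eigenvalues of valuation $p^{-r}$. So $T[y]$ is a field, totally ramified of degree $p^r$ over $T$. It equals $F[y]$, because $F[y]$ is its own centralizer. Thus $y$ is elliptic, $T/F$ is the maximal tame subextension of $F[y]/F$, and
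\begin{equation}
{\det}_T\,y\equiv y^{p^r}\equiv\varpi\pmod{U^1_{F[y]}}. \tag{4.1.1}
\end{equation}

\begin{lemma}
The quotient $D_{K/F}/D_{T/L}$ is constant on $Y\cap G_T$.
\end{lemma}

\begin{proof}
The factors of $R_{K/F}(y)$ are differences $\iota y-\iota'y$, where $\iota,\iota'$ are $F$-embeddings of $F[y]$ in $\bar F$ that differ on $K$, ordered by their restrictions to $K$. Each embedding of $T$ has $p^r$ extensions to $F[y]$. The quotient of $\bar F^\times$ by its $1$-units has no $p$-torsion. By (4.1.1), the class of $\iota y$ in this quotient is therefore determined by $\iota\varpi$. Distinct conjugates of $\varpi$ have distinct classes, as their ratio is a root of unity of order prime to $p$. So, when $\iota|_L\ne\iota'|_L$, the class of $\iota y-\iota'y$ depends only on these two restrictions, and not on $y$.

If $T/F$ is totally ramified, then $K\subset L=T$ and there are no other factors. As $\vk$ is tame, $D_{K/F}$ is constant, while $D_{T/L}=1$.

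Otherwise $K/F$ is unramified. In the remaining factors, $\iota$ and $\iota'$ agree on $L$ and differ on $T=KL$. The square of their product is $\pm\N_{L/F}(R_{T/L}(y)^2)$. With $f=f(L|F)$, it follows that
\[
v_K(R_{K/F}(y))-f\,v_T(R_{T/L}(y))
\]
is constant. Put $w=|k_F|\,\vk(\varpi_F)$. Up to constant factors, $D_{K/F}(y)$ is $w^{v_K(R_{K/F}(y))}$ and $D_{T/L}(y)$ is $w^{f v_T(R_{T/L}(y))}$. The lemma follows.
\end{proof}

\subsection{}
Fix one regular character $\xi_0$ and put $\nu={}^L(\xi_0\otimes\rho_T)$. This is a cuspidal representation of $G_T$ containing $\theta_T$. Put $\Upsilon=\Aut(T|F)$.

\begin{lemma}
There is a function $\varphi$ on $T^\times/U^1_T$ such that
\[
\tr^\vk\pi_\xi(y)=D_{K/F}(y)\sum_{\gamma\in\Upsilon}\varphi(\varpi^\gamma)\,\xi(\varpi^\gamma)\tr\nu(y^\gamma)
\]
for all regular $\xi$ and all $y\in Y\cap G_T$.
\end{lemma}

\begin{proof}
As $y$ is elliptic, (2.2.2) and (2.1.4) give
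\[
\tr^\vk\pi_\xi(y)=c\,D_{K/F}(y)\sum_{x\in N_K/\bJ_K}\tr\Lambda_{\tau_\xi}(x^{-1}yx),
\]
with $c$ independent of $\xi$. We show that the sum may be taken over $N_T/\bJ_T$. Note that $N_T\subset N_K$.

Suppose that $y'=x^{-1}yx$ lies in $\bJ_K$, say in $zJ^1_K$ with $z\in Q^\times$. Comparing determinants, $z$ is a prime element of $Q$. So $t_z$ is a prime element of $T$, and $K[t_z]=T$. By 2.3 Lemma with $g=z$ and $B=J^1_K$, we can change $x$ within $xJ^1_K$ so that $y'\in G_T$. The field $F[y']$ then contains $T$, and its maximal tame subfield is $x^{-1}Tx$. Hence $x\in N_T$. Next, $\bJ_K/J^1_K$ is abelian, so an element of $N_T\cap\bJ_K$ acts trivially on $T^\times/U^1_T$. It therefore fixes each element of $C$, and so centralizes $T$. Thus $N_T\cap\bJ_K=\bJ_T$, which proves the claim.

By hypothesis (b), there is a representation $\kappa'$ of $\bJ_K$, independent of $\xi$, with
\[
\tr\Lambda_{\tau_\xi}(j)=\xi({\det}_T\,j)\tr\kappa'(j),\qquad j\in\bJ_T.
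\]
The restriction of $\kappa'$ to $H^1_T$ is a multiple of $\theta_T$. The representation $\Lambda_\nu$ extends the only irreducible representation of $J^1_T$ containing $\theta_T$, and $\det_T$ identifies $\bJ_T/J^1_T$ with $T^\times/U^1_T$. So each composition factor of $\kappa'|_{\bJ_T}$ is $(\phi\circ\det_T)\otimes\Lambda_\nu$ for some $\phi\in X_1(T)$. Let $\varphi$ be $c$ times the sum of these $\phi$, with multiplicity. Then
\[
c\tr\Lambda_{\tau_\xi}(j)=\varphi({\det}_T\,j)\,\xi({\det}_T\,j)\tr\Lambda_\nu(j),\qquad j\in\bJ_T.
\]
If $x\in N_T$ represents $\gamma$, then $\det_T(x^{-1}yx)\equiv\varpi^\gamma$ by (4.1.1). Group the terms by $\gamma$ and apply (2.1.4) to $\nu$.
\end{proof}

\subsection{}
Averaging now removes the terms with $\varpi^\gamma\ne\varpi$.

\begin{prop}
The quotient $\chi_\xi(\varpi)/\xi(\varpi)$ does not depend on $\xi$.
\end{prop}

\begin{proof}
Put $\Omega=\Gal(T/L)$. For $\gamma\in\Upsilon$, the parameter of $y\mapsto\nu(y^\gamma)$ is the conjugate of $\xi_0\otimes\rho_T$ by a lift of $\gamma$ to $\W_F$. It induces irreducibly to $\W_F$, hence also to $\W_L$. Let $\Pi_\gamma$ be the corresponding cuspidal representation of $G_L$, with some choice of operator $A$. Since $\W_E\subset\W_L$, the parameter of $\Pi_\gamma$ contains $\alpha$ only if $\gamma\in\Omega$. By (1.3.1),
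\begin{equation}
\Pi_\gamma^{\theta_L}=0,\qquad\gamma\notin\Omega. \tag{4.3.1}
\end{equation}

Split the sum in 4.2 Lemma into cosets $\Omega\gamma$, on each of which $\varpi^\gamma$ is constant. By 4.1 Lemma, and (2.2.2) for $T/L$, there are constants $b_\gamma$ independent of $\xi$ such that
\begin{equation}
\tr^\vk\pi_\xi(y)=\sum_{\gamma\in\Omega\backslash\Upsilon}b_\gamma\,\xi(\varpi^\gamma)\tr^{\vk_L}\Pi_\gamma(y) \tag{4.3.2}
\end{equation}
for $y\in Y\cap G_T$. This identity holds on all of $Y$. Indeed, both sides transform under conjugation by $G_L$ through the character $\vk\circ\det=\vk_L\circ\det_L$. Both vanish unless this character is trivial on $F[y]^\times=L[y]^\times$, and in that case $y$ has a $G_L$-conjugate in $G_T$, by (2.1.2) over $L$.

Choose $z\in P^\times$ with $t_z=\varpi$; this is possible because $P/E$ is totally wildly ramified. The operators $\kappa(j)$, $j\in J^1$, span all endomorphisms of the space of $\kappa$. So $\tr\kappa(g)\ne0$ for some $g\in zJ^1$. By 2.3 Lemma we may take $g\in zJ^1_L$. The regular elements of $gH^1_L$ then lie in $Y$.

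Put $y=gh$ in (4.3.2) and integrate against $\theta(h)^{-1}$ over $H^1_L$. By (2.3.1), the left side gives
\[
\tr\Lambda_{\pi_\xi}(g)=\tr\kappa(g)\cdot\dim\lambda_{\chi_\xi}\cdot\chi_\xi(\varpi),
\]
and $\dim\lambda_{\chi_\xi}$ is independent of $\xi$. On the right side, the terms with $\gamma\notin\Omega$ give zero, by (2.1.1) and (4.3.1). The remaining term gives $\xi(\varpi)$ times a number independent of $\xi$.
\end{proof}

\section{The main theorems}

We finish the induction and translate the result into the language of \cite{BH}.

\subsection{}
We prove the existence of $\mu$ in the Main Theorem by induction on $[T{:}F]$.

Suppose first that $T/F$ has no non-trivial cyclic subextension. This includes the case $T=F$. Then $T/F$ is totally ramified, so $m=1$, and by Kummer theory $[T{:}F]$ is prime to $|\bmu_F|$. The norm is therefore an isomorphism $T^\times/U^1_T\to F^\times/U^1_F$. So every $\xi\in X_1(T)$ is $\phi\circ\N_{T/F}$ for some $\phi\in X_1(F)$, and
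\[
\pi_\xi={}^L(\phi\otimes\sigma_1)=(\phi\circ\det)\otimes\pi(\chi_1)=\pi(\chi_1\xi).
\]
We take $\mu=\chi_1$.

Otherwise there is a cyclic subextension $K\ne F$ satisfying condition (a) of \S4. Condition (b) holds by induction. The group $T^\times/U^1_T$ is generated by $\bmu_T$ and $\varpi$. By 3.3 Proposition and 4.3 Proposition, $\mu=\chi_\xi/\xi$ is independent of $\xi$. It is $\Delta$-fixed, because its restriction to $\bmu_T$ is $\Delta$-fixed and $\varpi\in E$.

If $\mu'$ is another solution, then $\mu\xi$ and $\mu'\xi$ are $\Delta$-conjugate for all regular $\xi$. So $\mu(\varpi)=\mu'(\varpi)$, and $\mu S_\xi=\mu'S_\xi$ on $\bmu_T$. Part (1) of 3.2 Lemma gives $\mu=\mu'$. The Main Theorem is proved. \qed

\subsection{}
We deduce the Comparison Theorem. The definitions in \cite{BH} are made with a simple character and an embedding as in 1.3 Proposition, and we use the ones we have fixed.

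For $\phi\in X_1(E)$, the representation $\phi\odot\pi$ is obtained by twisting $\Lambda_\pi$ with the character of $\bJ/J^1$ that equals $\phi\circ\det_E$ on $\bJ_E$ \cite[3.1, 4.2]{BH}. With $\phi_T=\phi\circ\N_{T/E}$, this says
\begin{equation}
\phi\odot\pi(\chi)=\pi(\phi_T\chi). \tag{5.2.1}
\end{equation}
The map $\phi\mapsto\phi_T$ sends $X_1(E)$ onto the $\Delta$-fixed elements of $X_1(T)$. Its kernel consists of the unramified characters of order dividing $m$.

Let $K/F$ be the maximal unramified subextension of $T/F$. The representation ${}^N\sigma_\xi$ is defined in two steps from the type $\Lambda'$ of ${}^L(\xi\otimes\rho_T)$ \cite[(5.9.1), (7.2.1)]{BH}.

The first step \cite[(5.3.3)]{BH} takes the type over $\theta_K$ whose character is $\epsilon\tr\Lambda'$ on the elements $j\in\bJ_T$ with $v_T(\det_Tj)$ prime to $[T{:}K]$. Here $\epsilon$ is a fixed sign. This condition is compatible with twisting by $X_1(T)$ and with conjugation by $\Delta$. Since $\Delta$ fixes $\rho_T$, the result is the twist by $\xi$ of a $\Delta$-fixed type $\Lambda_1$ that does not depend on $\xi$.

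The second step \cite[(5.7.1)]{BH} attaches to $\Lambda_1$ one of the representations $\kappa$ of 1.4, and sends the twist of $\Lambda_1$ by $\xi$ to $\kappa\otimes\lambda_\xi$. For this choice of $\kappa$, therefore,
\[
{}^N\sigma_\xi=\pi(\xi).
\]

Apply the Main Theorem to this $\kappa$. By (5.2.1), a character $\phi\in X_1(E)$ satisfies ${}^L\sigma=\phi\odot{}^N\sigma$ for all $\sigma\in\mathcal G_m(\alpha)$ if and only if $\phi_T=\mu$. This gives both assertions of the Comparison Theorem. \qed

The Main Theorem and (5.2.1) also give ${}^L\sigma_{\phi_T\xi}=\phi\odot{}^L\sigma_\xi$ for $\phi\in X_1(E)$. This is the Homogeneity Theorem \cite[7.4]{BH}.

\subsection{}
Finally we identify the maximal simple type in ${}^L\sigma_\xi$, which is the content of the Types Theorem \cite[7.6]{BH}. By (5.2.1), we can twist $\kappa$ so that $\mu=1$. Keep $K$ as in 5.2. Let $\varepsilon$ be the character of $\bmu_T$ which is trivial if $e(E|F)$ is odd, and of order $2$ if it is even.

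\begin{prop}
If $\mu=1$, then $\varepsilon\tr\kappa$ is constant on the set of $\zeta\in\bmu_T$ with $F[\zeta]=K$. This property determines the $\beta$-extension $\kappa|_J$.
\end{prop}

\begin{proof}
For such $\zeta$, formulas (1.4.1) and (3.1.1), with part (1) of 3.2 Lemma, give
\[
(-1)^{m-1}\tr\kappa(\zeta)=c_K\,\omega_K(\zeta).
\]
We have $\omega_K=(\det\Ind_{T/K}1)^{p^r}\det\rho_T|_{K^\times}$. The second factor is trivial on $\bmu_K=\bmu_T$, by the choice of $\rho$. A generator of tame inertia permutes the $K$-embeddings of $T$ in one cycle of length $e(E|F)$, and $p$ is odd if that length is even. So the first factor is $\varepsilon$ on $\bmu_T$. This proves the first assertion, with a non-zero constant.

More than half of the elements of $\bmu_T$ generate $K/F$, so a character constant on them is trivial. As $\det_P$ maps $\bmu_T$ onto $\bmu_P$, no other $\beta$-extension has the same property.
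\end{proof}

We have not evaluated $\mu$ at a prime element. The expressions for its factors in \cite[8.9, 10.7]{BH} go beyond the statement of the Comparison Theorem and are not reproved here.

\begin{thebibliography}{99}

\bibitem{TL1} C.J. Bushnell and G. Henniart, \emph{Local tame lifting for $\GL(N)$ I: simple characters}, Publ. Math. IHES \textbf{83} (1996), 105--233.

\bibitem{TL4} C.J. Bushnell and G. Henniart, \emph{Local tame lifting for $\GL(n)$ IV: simple characters and base change}, Proc. London Math. Soc. (3) \textbf{87} (2003), 337--362.

\bibitem{ET3} C.J. Bushnell and G. Henniart, \emph{The essentially tame local Langlands correspondence, III: the general case}, Proc. London Math. Soc. (3) \textbf{101} (2010), 497--553.

\bibitem{Int} C.J. Bushnell and G. Henniart, \emph{Intertwining of simple characters in $\GL(n)$}, Int. Math. Res. Not. (2013); arXiv:1107.1981.

\bibitem{BH} C.J. Bushnell and G. Henniart, \emph{To an effective local Langlands correspondence}, Mem. Amer. Math. Soc. \textbf{231} (2014), no.~1087; arXiv:1103.5316.

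\bibitem{BHK} C.J. Bushnell, G. Henniart and P.C. Kutzko, \emph{Correspondance de Langlands locale pour $\GL_n$ et conducteurs de paires}, Ann. Sci. \'Ecole Norm. Sup. (4) \textbf{31} (1998), 537--560.

\bibitem{BK} C.J. Bushnell and P.C. Kutzko, \emph{The admissible dual of $\GL(N)$ via compact open subgroups}, Annals of Math. Studies \textbf{129}, Princeton University Press, 1993.

\bibitem{CF} S. Cotner and T. Feng, \emph{Local Langlands functoriality for Yu's supercuspidals II: Fargues--Scholze's parametrization}, arXiv:2609.16387.

\bibitem{Do} A. Dotto, \emph{Canonical $\beta$-extensions}, arXiv:1802.06909.

\bibitem{Fa} M. Fatou, \emph{Induction automorphe pour les repr\'esentations elliptiques}, arXiv:2201.07514.

\bibitem{Gr} J.A. Green, \emph{The characters of the finite general linear groups}, Trans. Amer. Math. Soc. \textbf{80} (1955), 402--447.

\bibitem{He} G. Henniart, \emph{Correspondance de Langlands--Kazhdan explicite dans le cas non ramifi\'e}, Math. Nachr. \textbf{158} (1992), 7--26.

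\bibitem{HH} G. Henniart and R. Herb, \emph{Automorphic induction for $\GL(n)$ (over local non-archimedean fields)}, Duke Math. J. \textbf{78} (1995), 131--192.

\bibitem{HL} G. Henniart and B. Lemaire, \emph{Changement de base et induction automorphe pour $\GL_n$ en caract\'eristique non nulle}, M\'em. Soc. Math. France \textbf{124} (2011).

\bibitem{Ka} D. Kazhdan, \emph{On lifting}, Lie group representations II, Lecture Notes in Math. \textbf{1041}, Springer, 1984, 209--249.

\bibitem{Le} B. Lemaire, \emph{Int\'egrabilit\'e locale des caract\`eres de $\mathrm{SL}_n(D)$}, Pacific J. Math. \textbf{222} (2005), 69--131.

\bibitem{Zs} K. Zsigmondy, \emph{Zur Theorie der Potenzreste}, Monatsh. Math. Phys. \textbf{3} (1892), 265--284.

\end{thebibliography}

\end{document}
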